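\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Lap}{\Delta_x}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Cw}{\mathcal C_{\rm weak}}
\newcommand{\Ss}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I_3}
\newcommand{\B}{\mathcal B}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
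\newcommand{\vn}{\mathbf n}
\newcommand{\vm}{\mathbf m}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\newcommand{\Sym}{\R^{3\times3}_{\rm sym}}
\newcommand{\Rey}{\mathfrak R}
\newcommand{\En}{\mathfrak E}
\newcommand{\Ob}{\overline\Omega}
\renewcommand{\rho}{\varrho}

\title[Dissipative solutions for compressible active nematics]{A one-level construction of dissipative solutions for compressible active nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bhandari, Majumdar and Ne\v{c}asov\'a on the global existence of \emph{dissipative solutions} to a compressible active Beris--Edwards model with non-Newtonian stress and inflow--outflow boundary data. Their three approximation levels are replaced by one system of ordinary differential equations, a Galerkin scheme in entropy variables, followed by one limit passage. No auxiliary evolution equation is solved, the data are not smoothed, and the density and velocity need only converge weakly. We also show that one clause of the original statement needs a qualification: on a general Lipschitz domain, the order parameter can be made to satisfy its Dirichlet condition, or to be $H^2$ up to the boundary, but not always both.
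\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic liquid crystal is a fluid of elongated molecules with long-range orientational order. The Landau--de Gennes theory \cite{dGP} records this order by a tensor $Q$ with values in the space $S_0^3$ of symmetric traceless $3\times3$ matrices. The nematic is \emph{active} if it carries particles, such as bacteria or motor-driven filaments, that convert stored energy into stress \cite{GMCH}. Bhandari, Majumdar and Ne\v{c}asov\'a \cite{BMN} obtained global dissipative solutions for a compressible active version of the Beris--Edwards model \cite{BE}. Our aim is a simpler proof of their theorem.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $\vn$. The density $\rho$, the velocity $\vu$, the concentration $c$ and the order parameter $Q$ satisfy, in $(0,T)\times\Omega$,
\begin{align}
&\partial_t\rho+\Div(\rho\vu)=0,\label{eq-rho}\\
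&\partial_t(\rho\vu)+\Div(\rho\vu\otimes\vu)+\Grad p(\rho)=\Div\big(\Ss+\mathbb T(Q)+\sigma_*c^2Q\big),\label{eq-u}\\
&\partial_tc+\vu\cdot\Grad c=D_0\Lap c,\label{eq-c}\\
&\partial_tQ+\B(\vu,Q)=\Gamma H[Q,c].\label{eq-Q}
\end{align}
We write $(\Grad\vu)_{ij}=\partial_ju_i$, and $\D_x\vu$, $\Lambda(\vu)$ for the symmetric and antisymmetric parts of $\Grad\vu$. With constants $D_0,\Gamma,c_*>0$ and $b,\sigma_*\in\R$,
\begin{align*}
\B(\vu,Q)&=(\vu\cdot\Grad)Q+Q\Lambda(\vu)-\Lambda(\vu)Q,\\
H[Q,c]&=\Lap Q-\tfrac12(c-c_*)Q+b\big(Q^2-\tfrac13|Q|^2\I\big)-c_*|Q|^2Q,\\
\mathbb T(Q)&=G(Q)\I-\Grad Q\odot\Grad Q+Q\Lap Q-\Lap Q\,Q,\\
G(Q)&=\tfrac12|\Grad Q|^2+\tfrac12|Q|^2+\tfrac{c_*}4|Q|^4,
\end{align*}
where $(\Grad Q\odot\Grad Q)_{ij}=\partial_iQ:\partial_jQ$. The viscous stress obeys the implicit law $\Ss:\D_x\vu=F(\D_x\vu)+F^*(\Ss)$. Here $F^*$ is the convex conjugate of a potential such that
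\begin{equation}\label{hyp-F}
F:\Sym\to[0,\infty)\text{ is convex},\quad F(0)=0,\quad F(\D)\ge\mu_0\big|\D-\tfrac13\tr[\D]\I\big|^{4/3},\quad\mu_0>0.
\end{equation}

\smallskip\noindent\underline{\emph{Initial conditions.}} At $t=0$ we prescribe $(\rho,\rho\vu,c,Q)=(\rho_0,\rho_0\vu_0,c_0,Q_0)$, where
\begin{equation}\label{initial}
\rho_0\ge0,\quad P(\rho_0),\ \rho_0|\vu_0|^2\in L^1(\Omega),\quad0<\underline c\le c_0\le\overline c<\infty,\quad Q_0\in H^1(\Omega;S_0^3),
\end{equation}
and $P$ is the pressure potential of Section \ref{sec-pressure}.

\smallskip\noindent\underline{\emph{Boundary conditions.}} Given $\vu_B\in\C^1_c(\R^3;\R^3)$, let $\Gin=\{x\in\partial\Omega:\vu_B\cdot\vn<0\}$ and $\Gout=\partial\Omega\setminus\Gin$. We impose
\begin{equation}\label{boundary}
\vu=\vu_B,\quad\Grad c\cdot\vn=0,\quad Q=Q_B\quad\text{on }\partial\Omega,\qquad\rho=\rho_B\quad\text{on }\Gin,
\end{equation}
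where $0\le\rho_B\in L^\infty(\partial\Omega)$ and $Q_B=Q_0|_{\partial\Omega}$.

\smallskip
Weak solutions of the incompressible passive model were constructed in \cite{PZ} and, with nonhomogeneous boundary data, in \cite{ADL,GR}. The compressible passive model is treated in \cite{WXY}, and the compressible active model, with Newtonian stress and adiabatic exponent above $\frac32$, in \cite{CMWZ}. The notion of dissipative solution used here comes from Abbatiello, Feireisl and Novotn\'y \cite{AFN}. The proof in \cite{BMN} follows their scheme. It adds artificial viscosity to \eqref{eq-rho}, mollifies $F$, and couples a Galerkin approximation of \eqref{eq-u} to three parabolic problems by a fixed point argument. Three limits are then taken in turn. That argument uses maximum principles, renormalization, and strong convergence of the density and velocity at the intermediate levels.

We avoid these steps by applying the Galerkin method to all four equations, in the variables dual to $(\rho,\rho(\vu-\vu_B),c)$ with respect to the energy. This has three effects. First, the multipliers in the energy estimate are admissible test functions. Second, $\rho\ge0$ and $\underline c\le c\le\overline c$ hold by definition. Third, the inflow boundary and the rough initial data, vacuum included, are both handled by the Fenchel--Young inequality.

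The ingredients have their own history. Entropy variables go back to Godunov \cite{God}, and Galerkin methods built on them appear in \cite{HFM,Egg}. The Legendre transform plays a similar role in \cite{AL}, and chemical potentials serve as unknowns for compressible mixtures in \cite{DDGG}. Obtaining pointwise bounds from such a change of variables is the boundedness-by-entropy method \cite{BDPS,Jun}. Our treatment of $Q$, with a projected molecular field, is a variant of the modified Galerkin method used in \cite{ADL}. The defect measures are those of \cite{AFN,BMN}, and the active stress is estimated as in \cite{BMN}. The contribution of this paper is to combine these ideas into a one-level proof.

\subsection*{Paper organization}
Section \ref{sec-concept} contains the definition and the theorem. The proof occupies Sections \ref{sec-apriori} (estimates), \ref{sec-approx} (approximation) and \ref{sec-limit} (limit). Section \ref{sec-remarks}, which the proof does not use, concerns $H^2$ regularity on rough domains. The textbook facts we need are stated in Appendix \ref{sec-app}.

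\section{Concept of dissipative solution and main result}\label{sec-concept}

Constants $C$ depend on the data but not on $T$ or on the approximation, while $C_T$ may also depend on $T$. Lebesgue and surface measures are omitted from integrals. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $L^\infty(0,T;\mathcal M(\Ob))$ for the dual of $L^1(0,T;\C(\Ob))$. The symbol $\mathcal M^+$ refers to nonnegative, or positive semi-definite, measures. In a bracket $[\,\cdot\,]_0^\tau$, the value at $t=0$ is computed from the initial data.

\subsection{Pressure--density equation of state}\label{sec-pressure}
As in \cite{AFN,BMN}, we assume
\begin{equation}\label{hyp-p}
\begin{gathered}
p\in\C[0,\infty)\cap\C^2(0,\infty),\quad p(0)=0,\quad p'>0,\qquad\rho P'(\rho)-P(\rho)=p(\rho),\quad P(0)=0,\\
P-\underline ap\ \text{ and }\ \overline ap-P\ \text{ are convex for some }\underline a,\overline a>0.
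\end{gathered}
\end{equation}
Then $P$ is continuous on $[0,\infty)$, and strictly convex since $P''=p'/\rho$. The inequality $\overline ap''\ge p'/\rho$ gives $p'(\rho)\ge p'(1)\rho^{1/\overline a}$ for $\rho\ge1$. Hence $\rho^\gamma\le C(P(\rho)+C)$ for some $\gamma>1$, for example $\gamma=1+1/\overline a$. We fix any such $\gamma$. Since $P-\underline ap$ has an affine minorant,
\begin{equation}\label{P-coercive}
\rho^\gamma+p(\rho)+|P(\rho)|\le C\big(P(\rho)+C\big)\qquad\text{for all }\rho\ge0.
\end{equation}

\subsection{Field equations}
Let $\widehat\rho$ denote the boundary density, equal to $\rho_B$ on $\Gin$, and let $\Rey$ denote the Reynolds stress. For every $\tau\in[0,T]$ we require
\begin{align}
\Big[\int_\Omega\rho\phi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\big(\rho\partial_t\phi+\rho\vu\cdot\Grad\phi\big)-\int_0^\tau\!\!\int_{\partial\Omega}\widehat\rho\,\phi\,\vu_B\cdot\vn,\label{weak-rho}\\
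\Big[\int_\Omega\rho\vu\cdot\bphi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\rho\vu\cdot\partial_t\bphi+\int_0^\tau\!\!\int_{\Ob}\Grad\bphi:{\rm d}\Rey\notag\\
&\quad+\int_0^\tau\!\!\int_\Omega\big(\rho\vu\otimes\vu+p(\rho)\I-\Ss-\mathbb T(Q)-\sigma_*c^2Q\big):\Grad\bphi,\label{weak-u}\\
\Big[\int_\Omega c\psi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\big(c\,\partial_t\psi-(\vu\cdot\Grad c)\psi-D_0\Grad c\cdot\Grad\psi\big),\label{weak-c}\\
\Big[\int_\Omega Q:\Psi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\Big(Q:\partial_t\Psi+\big(\Gamma H[Q,c]-\B(\vu,Q)\big):\Psi\Big)\label{weak-Q}
\end{align}
for all $\phi,\psi\in\C^1([0,T]\times\Ob)$ and all vector and matrix fields $\bphi,\Psi\in\C^1_c([0,T]\times\Omega)$. The transport term in \eqref{weak-c} is an iterated integral. It is well defined because $W^{1,4/3}(\Omega)\subset L^2(\Omega)$ and, for $\vv=\vu-\vu_B\in W_0^{1,4/3}$ and $c\in H^1\cap L^\infty$,
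\begin{equation}\label{transport}
\int_\Omega(\vu\cdot\Grad c)\psi=\int_\Omega(\vu_B\cdot\Grad c)\psi-\int_\Omega c\Div(\psi\vv).
\end{equation}

\subsection{Energy inequality and defect compatibility condition}
Put
\[
e(\rho,\vv,c)=\tfrac12\rho|\vv|^2+P(\rho)+\tfrac12c^2,\qquad E=\int_\Omega\big(e(\rho,\vu-\vu_B,c)+G(Q)\big),
\]
and let $E_0$ be the value of $E$ on the initial data. With an energy defect $\En$, we require
\begin{align}
&\frac{\rm d}{{\rm d}t}\big(E+\En(\Ob)\big)+\frac12\int_\Omega\big(F(\D_x\vu)+F^*(\Ss)\big)+\int_{\partial\Omega}P(\widehat\rho)\,\vu_B\cdot\vn\notag\\
&\qquad+\int_\Omega\Big(\frac{D_0}2|\Grad c|^2+\frac\Gamma4|\Lap Q|^2+\frac{c_*^2\Gamma}2|Q|^6\Big)\notag\\
&\le C\int_\Omega\big(1+G(Q)\big)+\int_\Omega\big(\Ss-\rho\vu\otimes\vu-p(\rho)\I\big):\Grad\vu_B\notag\\
&\qquad+\int_\Omega\rho\vu\cdot(\vu_B\cdot\Grad\vu_B)-\int_{\Ob}\Grad\vu_B:{\rm d}\Rey.\label{energy}
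\end{align}
Here $\vu_B\cdot\Grad\vu_B=\frac12\Grad|\vu_B|^2$ is a vector--matrix product. The function $E$ and all the integrals must belong to $L^1(0,T)$. The inequality is tested with $0\le\theta\in\C^1_c([0,T))$, its first term being read as $-\int_0^T\theta'(E+\En(\Ob))-\theta(0)E_0$. Thus it holds in distributions and also in integrated form from the initial energy. The two defects must satisfy
\begin{equation}\label{compat}
\underline d\,\En\le\tr[\Rey]\le\overline d\,\En\qquad\text{for some constants }0<\underline d\le\overline d.
\end{equation}

\begin{defi}[\textbf{Dissipative solution}]\label{def}
We call $(\rho,\vu,c,Q)$ a dissipative solution of \eqref{eq-rho}--\eqref{eq-Q}, \eqref{initial}, \eqref{boundary} if the following hold.
\begin{itemize}
\item $0\le\rho\in\Cw([0,T];L^\gamma(\Omega))$, $\ 0\le\widehat\rho\in L^\gamma(0,T;L^\gamma(\partial\Omega;|\vu_B\cdot\vn|\,{\rm d}S_x))$, and
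\[
\vu-\vu_B\in L^{4/3}(0,T;W_0^{1,4/3}(\Omega;\R^3)),\qquad\rho\vu\in\Cw([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Omega;\R^3)).
\]
\item $0<c\in L^\infty((0,T)\times\Omega)\cap L^2(0,T;H^1(\Omega))$, and
\[
Q\in L^\infty(0,T;H^1(\Omega;S_0^3))\cap L^2(0,T;H^2_{\rm loc}(\Omega)),\quad\Lap Q\in L^2((0,T)\times\Omega),\quad Q|_{\partial\Omega}=Q_B.
\]
\item Relations \eqref{weak-rho}--\eqref{weak-Q}, \eqref{energy} and \eqref{compat} hold for some
\[
\Ss\in L^1((0,T)\times\Omega;\Sym),\quad\Rey\in L^\infty(0,T;\mathcal M^+(\Ob;\Sym)),\quad\En\in L^\infty(0,T;\mathcal M^+(\Ob)).
\]
\end{itemize}
\end{defi}

\begin{theorem}[\textbf{Global existence of dissipative solutions}]\label{main}
Assume \eqref{hyp-F} and \eqref{hyp-p}. For every $T>0$, every bounded Lipschitz domain $\Omega\subset\R^3$ and all data as in \eqref{initial}--\eqref{boundary}, there is a dissipative solution, and $\underline c\le c\le\overline c$. If $\Omega$ is convex or of class $\C^{1,1}$, and $Q_B$ belongs to the trace space $H^{3/2}(\partial\Omega)$ of $H^2(\Omega)$, then also $Q\in L^2(0,T;H^2(\Omega))$.
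\end{theorem}

\begin{remark}
We compare this with Definition 2.1 and Theorem 2.2 of \cite{BMN}.

(i) We have made explicit the conditions $Q_0|_{\partial\Omega}=Q_B$ and $P(\rho_0)\in L^1(\Omega)$. By weak continuity in time, both are necessary for a solution of bounded energy. For $p=a\rho^\gamma$ the second one says $\rho_0\in L^\gamma(\Omega)$.

(ii) The right-hand side of the energy inequality in \cite{BMN} also contains $C\int_\Omega c^2$ and two boundary integrals of the data. The latter are constants, so \eqref{energy} implies that inequality. The sign of $\Gamma H$ in \eqref{weak-Q} is the one dictated by \eqref{eq-Q}; it is misprinted in the weak formulation of \cite{BMN}.

(iii) The definition in \cite{BMN} lists $Q\in L^2(0,T;H^2(\Omega))$ for every Lipschitz domain. The condition $Q|_{\partial\Omega}=Q_B$ is part of the problem there, but is not among the listed requirements. Theorem \ref{main} gives both properties on convex and $\C^{1,1}$ domains. On an arbitrary Lipschitz domain we obtain either one, together with all the other requirements (Theorem \ref{main} and Proposition \ref{prop-H2}). With both imposed, the statement is false (Proposition \ref{prop-counter}).
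\end{remark}

\subsection*{Strategy of the proof}
Formally, the energy estimate comes from testing the four equations with
\[
z=P'(\rho)-\tfrac12|\vv|^2,\qquad\vv=\vu-\vu_B,\qquad y=c,\qquad M=-\Lap Q+Q+c_*|Q|^2Q.
\]
We therefore seek $z,\vv,y,M$ in finite-dimensional spaces and define $\rho$ and $c$ as functions of $(z,\vv,y)$. Peano's theorem solves the resulting system. The energy estimate makes the solution global and supplies all the bounds needed in the limit.

\section{A-priori estimates}\label{sec-apriori}

Time plays no role in this section.

\subsection{Change of unknowns}
For $U=(z,\vv,y)\in\R\times\R^3\times\R$, set $s=z+\frac12|\vv|^2$ and
\[
P^*(s)=\max_{r\ge0}\big(rs-P(r)\big),\qquad L(U)=P^*(s)+\max_{\underline c\le k\le\overline c}\big(ky-\tfrac12k^2\big).
\]
We \emph{define} $\rho$ and $c$ to be the two maximizers. By Lemma \ref{lem-convex}(i), $P^*$ and $L$ are $\C^1$, and
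\begin{equation}\label{rho-c}
\rho=(P^*)'(s)\ge0,\qquad c=\min\{\max\{y,\underline c\},\overline c\},\qquad P^*(s)=\rho s-P(\rho)=p(\rho).
\end{equation}
The last equality holds because either $\rho=0$ or $s=P'(\rho)$. The function $L$ is convex, since $P^*$ is convex and nondecreasing, and
\begin{equation}\label{legendre}
\nabla L(U)=(\rho,\rho\vv,c),\qquad U\cdot\nabla L(U)-L(U)=e(\rho,\vv,c).
\end{equation}
From the definition of $L$ and $\vv\cdot\vw\le\frac12|\vv|^2+\frac12|\vw|^2$ we also get
\begin{equation}\label{fenchel}
U\cdot(r,r\vw,k)-L(U)\le e(r,\vw,k)\qquad\text{for }r\ge0,\ \vw\in\R^3,\ \underline c\le k\le\overline c.
\end{equation}

\subsection{The elastic terms}
We split $H[Q,c]=\Lap Q-g(Q)+N(Q,c)$, where
\[
g(Q)=Q+c_*|Q|^2Q,\qquad N(Q,c)=Q-\tfrac12(c-c_*)Q+b\big(Q^2-\tfrac13|Q|^2\I\big).
\]

\begin{lemma}\label{lem-elastic}
Let $Q\in H^1(\Omega;S_0^3)$ have trace $Q_B$, and suppose $M=-\Lap Q+g(Q)\in L^2(\Omega)$. Then $Q\in H^2_{\rm loc}(\Omega)$ and
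\begin{gather}
\int_\Omega M:\B(\bphi,Q)=-\int_\Omega\mathbb T(Q):\Grad\bphi\qquad\text{for all }\bphi\in\C_c^1(\Omega;\R^3),\label{force}\\
\tfrac12\|\Lap Q\|_2^2+\tfrac34c_*^2\|Q\|_6^6\le\|M\|_2^2+C.\label{M-coercive}
\end{gather}
\end{lemma}

\begin{proof}
Since $H^1\subset L^6$, we have $\Lap Q\in L^2$, and interior regularity gives $Q\in H^2_{\rm loc}$. The product rule, and the fact that $g(Q)$ commutes with $Q$, yield
\[
M:\partial_iQ=\partial_iG(Q)-\sum_j\partial_j(\partial_iQ:\partial_jQ),\qquad M:(Q\Lambda-\Lambda Q)=-(Q\Lap Q-\Lap Q\,Q):\Lambda.
\]
As $Q\Lap Q-\Lap Q\,Q$ is antisymmetric, \eqref{force} follows.

Let $\widetilde Q\in H^1$ be the harmonic extension of $Q_B$, and $R=Q-\widetilde Q\in H_0^1$. The field $R_k=(1+c_*\min\{|R|^2,k\})R$ lies in $H_0^1$, and $-\int_\Omega\Lap Q:R_k=\int_\Omega\Grad R:\Grad R_k\ge0$. Letting $k\to\infty$ gives $-\int_\Omega\Lap Q:g(R)\ge0$. Expanding the square, we find
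\[
\|M\|_2^2\ge\tfrac12\|\Lap Q\|_2^2+\|g(Q)\|_2^2-2\|g(Q)-g(R)\|_2^2.
\]
Now $|g(Q)|^2\ge c_*^2|Q|^6$, while $2|g(Q)-g(R)|^2\le\frac14c_*^2|Q|^6+C(1+|\widetilde Q|^6)$ by Young's inequality. This proves \eqref{M-coercive}.
\end{proof}

\subsection{The energy estimate}\label{sec-forms}
Take $0<\eps\le1$ and arbitrary fields
\[
z,y\in\C^1(\Ob),\qquad\vv\in\C_c^\infty(\Omega;\R^3),\qquad Q\in H^1(\Omega;S_0^3),\qquad M\in L^2(\Omega;S_0^3).
\]
Define $\rho,c$ by \eqref{rho-c} and set $\vu=\vv+\vu_B$. Let $\widehat\rho=\rho$ on $\Gout$ and $\widehat\rho=\rho_B$ on $\Gin$. Define $\Ss$ and $\A$ by Moreau's decomposition, Lemma \ref{lem-convex}(ii), so that
\begin{equation}\label{moreau}
\D_x\vu=\A+\eps\Ss,\qquad\Ss:\D_x\vu=F(\A)+F^*(\Ss)+\eps|\Ss|^2.
\end{equation}
The last three terms are nonnegative. By \eqref{hyp-F} and Korn's inequality (Lemma \ref{lem-korn}),
\begin{equation}\label{korn}
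\int_\Omega|\Grad\vv|^{4/3}\le C\int_\Omega\big(1+F(\A)+|\eps\Ss|^{4/3}\big)\le C\int_\Omega(1+\Ss:\D_x\vu).
\end{equation}
The weak forms of $\partial_t\rho$, $\partial_t(\rho\vv)$, $\partial_tc$ and $\partial_tQ$ are
\begin{align*}
I_1(\phi)&=\int_\Omega\rho\vu\cdot\Grad\phi-\int_{\partial\Omega}\widehat\rho\,\phi\,\vu_B\cdot\vn,\\
I_2(\bphi)&=\int_\Omega\Big(\big(\rho\vv\otimes\vu+p(\rho)\I-\Ss-\sigma_*c^2Q\big):\Grad\bphi-\rho\big((\vu\cdot\Grad)\vu_B\big)\cdot\bphi+M:\B(\bphi,Q)\Big),\\
I_3(\psi)&=-\int_\Omega\big((\vu\cdot\Grad c)\psi+D_0\Grad c\cdot\Grad\psi\big),\\
I_4(\Psi)&=\int_\Omega\big(\Gamma N(Q,c)-\Gamma M-\B(\vu,Q)\big):\Psi.
\end{align*}

\begin{lemma}\label{lem-energy}
We have $I_1(z)+I_2(\vv)+I_3(y)+I_4(M)\le\mathcal W-\mathcal D$, where
\begin{align*}
\mathcal D&=\int_\Omega\Big(\frac12\Ss:\D_x\vu+D_0|\Grad c|^2+\frac{3\Gamma}4|M|^2\Big)+\int_{\partial\Omega}P(\widehat\rho)\,\vu_B\cdot\vn,\\
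\mathcal W&=\int_\Omega\big(\Ss-\rho\vv\otimes\vu-p(\rho)\I\big):\Grad\vu_B+C\int_\Omega\big(1+G(Q)\big).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{rho-c}, $p(\rho)=P^*(s)\in\C^1(\Ob)$ and $\Grad p(\rho)=\rho\Grad s$. Also $s=z$ on $\partial\Omega$. The divergence theorem gives
\[
I_1(z)+\int_\Omega\big(\rho\vv\otimes\vu+p(\rho)\I\big):\Grad\vv=-\int_\Omega p(\rho)\Div\vu_B+\int_{\partial\Omega}\big(P^*(s)-\widehat\rho s\big)\vu_B\cdot\vn.
\]
We have $P^*(s)-\widehat\rho s\ge-P(\widehat\rho)$, with equality on $\Gout$. Since $\vu_B\cdot\vn<0$ on $\Gin$, the boundary integral is at most $-\int_{\partial\Omega}P(\widehat\rho)\vu_B\cdot\vn$.

Next, $\Grad c=\mathbf 1_{\{\underline c<y<\overline c\}}\Grad y$ a.e., so $I_3(y)=I_3(c)$. Finally, $\B(\vv,Q)-\B(\vu,Q)=-\B(\vu_B,Q)$. The sum in the lemma is therefore at most
\begin{multline*}
\int_\Omega\big(\Ss-\rho\vv\otimes\vu-p(\rho)\I\big):\Grad\vu_B-\int_{\partial\Omega}P(\widehat\rho)\,\vu_B\cdot\vn\\
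-\int_\Omega\big(\Ss:\D_x\vu+D_0|\Grad c|^2+\Gamma|M|^2\big)+J,
\end{multline*}
where
\[
J=\int_\Omega\Big(M:\big(\Gamma N(Q,c)-\B(\vu_B,Q)\big)-\sigma_*c^2Q:\Grad\vv+\frac{c^2}2\Div\vu\Big)-\int_{\partial\Omega}\frac{c^2}2\,\vu_B\cdot\vn.
\]
As $\underline c\le c\le\overline c$, we have $|N(Q,c)|^2+|\B(\vu_B,Q)|^2\le CG(Q)$. Hence
\[
J\le\frac\Gamma4\|M\|_2^2+C\int_\Omega\big(1+G(Q)\big)+C\int_\Omega(1+|Q|)|\Grad\vv|.
\]
By Young's inequality with exponents $4$ and $\frac43$, and by \eqref{korn}, the last term is at most $\frac12\int_\Omega\Ss:\D_x\vu+C\int_\Omega(1+|Q|^4)$.
\end{proof}

\section{Existence of approximate solutions}\label{sec-approx}

Fix $n\in\mathbb N$ and put $\eps=1/n$. Let $Y_n$ be the space of polynomials of degree at most $n$. Choose a sequence in $\C_c^\infty(\Omega)$ that is dense in $\C_c^1(\Omega)$ for the $\C^1$ norm, and let $X_n$ be the span of its first $n$ terms. We equip
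\[
V_n=Y_n\times X_n^3\times Y_n,\qquad Z_n=X_n\otimes S_0^3
\]
with the scalar product of $L^2(\Omega)$.

The unknowns are $U(t)=(z,\vv,y)(t)\in V_n$ and $Q(t)\in Q_0+Z_n$. They determine $\rho,\widehat\rho,\vu,c,\Ss,\A$ as in Section \ref{sec-forms}, and $M(t)\in Z_n$ through
\begin{equation}\label{def-M}
\int_\Omega M:\Psi=\int_\Omega\big(\Grad Q:\Grad\Psi+g(Q):\Psi\big)\qquad\text{for all }\Psi\in Z_n.
\end{equation}
The approximate problem is
\begin{equation}\label{scheme}
\begin{aligned}
\frac{\rm d}{{\rm d}t}\int_\Omega\big((\rho,\rho\vv,c)+\eps^2U\big)\cdot\Phi+\eps\int_\Omega U\cdot\Phi&=I_1(\phi)+I_2(\bphi)+I_3(\psi),\\
\frac{\rm d}{{\rm d}t}\int_\Omega Q:\Psi&=I_4(\Psi),
\end{aligned}
\end{equation}
for all $\Phi=(\phi,\bphi,\psi)\in V_n$ and $\Psi\in Z_n$. With $\vv_0=\vu_0-\vu_B$, the initial conditions are
\begin{equation}\label{scheme-0}
\int_\Omega\big((\rho,\rho\vv,c)+\eps^2U\big)(0)\cdot\Phi=\int_\Omega(\rho_0,\rho_0\vv_0,c_0)\cdot\Phi,\qquad Q(0)=Q_0.
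\end{equation}
The term $\eps^2U$ makes the change of variables invertible. The damping $\eps U$ ensures that this term leaves no energy behind in the limit.

\begin{prop}[\textbf{Solution of the approximate problem}]\label{prop-approx}
Problem \eqref{def-M}--\eqref{scheme-0} has a solution on $[0,T]$. Its energy $\mathcal E=\int_\Omega\big(e(\rho,\vv,c)+G(Q)+\frac{\eps^2}2|U|^2\big)$ is $\C^1$ and satisfies
\begin{equation}\label{energy-n}
\mathcal E'+\eps\|U\|_2^2+\mathcal D\le\mathcal W,\qquad\mathcal E(0)\le E_0.
\end{equation}
Moreover, uniformly in $n$,
\begin{gather}
\sup_{[0,T]}\int_\Omega\big(\rho|\vv|^2+\rho^\gamma+p(\rho)+|P(\rho)|+G(Q)+\eps^2|U|^2\big)\le C_T,\label{bound-1}\\
\int_0^T\!\!\int_\Omega\big(F(\A)+F^*(\Ss)+\eps|\Ss|^2+|\Grad\vv|^{4/3}+|\Grad c|^2+|M|^2+\eps|U|^2\big)\le C_T,\label{bound-2}\\
\int_0^T\!\!\int_{\Gout}\big(\rho^\gamma+|P(\rho)|\big)\vu_B\cdot\vn\le C_T.\label{bound-3}
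\end{gather}
\end{prop}

\begin{proof}
The function $\mathcal L(U)=\int_\Omega\big(L(U)+\frac{\eps^2}2|U|^2\big)$ is $\C^1$, strictly convex and superlinear on $V_n$. By Lemma \ref{lem-convex}(i), its conjugate $\mathcal L^*$ is $\C^1$, and $W=\nabla\mathcal L(U)$ is equivalent to $U=\nabla\mathcal L^*(W)$. By \eqref{legendre}, the first integral in \eqref{scheme} is $\int_\Omega W\cdot\Phi$. So \eqref{scheme}--\eqref{scheme-0} is an initial value problem for an ordinary differential equation in $(W,Q-Q_0)\in V_n\times Z_n$.

Its right-hand side is continuous. Only the terms containing $\Grad c$ need comment. They are linear in $\Grad c$, and if $y_j\to y$ in $Y_n$, then $c_j\to c$ uniformly with bounded gradients, so $\Grad c_j\to\Grad c$ weakly in $L^2$. Peano's theorem gives a $\C^1$ solution $(W,Q)$, which can be continued as long as it stays bounded.

By \eqref{legendre}, $\mathcal E=\mathcal L^*(W)+\int_\Omega G(Q)$. Hence, by \eqref{def-M},
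\[
\mathcal E'=\int_\Omega\big(\partial_tW\cdot U+\partial_tQ:M\big).
\]
Taking $\Phi=U(t)$ and $\Psi=M(t)$ at each time $t$, we obtain the differential inequality in \eqref{energy-n} from Lemma \ref{lem-energy}. By \eqref{scheme-0} and \eqref{fenchel},
\[
\mathcal L^*(W(0))=\max_{U\in V_n}\Big(\int_\Omega U\cdot(\rho_0,\rho_0\vv_0,c_0)-\mathcal L(U)\Big)\le\int_\Omega e(\rho_0,\vv_0,c_0),
\]
so $\mathcal E(0)\le E_0$.

The Fenchel--Young inequality and \eqref{moreau} give
\[
\Ss:\Grad\vu_B\le\tfrac14F^*(\Ss)+\tfrac14F(4\D_x\vu_B)\le\tfrac14\Ss:\D_x\vu+C.
\]
By \eqref{P-coercive}, the other terms of $\mathcal W$ are at most $C(\mathcal E+C)$, and the boundary term of $\mathcal D$ is bounded below. Gr\"onwall's lemma, with \eqref{P-coercive}, \eqref{moreau} and \eqref{korn}, now yields \eqref{bound-1}--\eqref{bound-3} on the interval of existence. For fixed $n$, \eqref{bound-1} bounds $U$ and $Q$, and hence $W$. The solution therefore extends to $[0,T]$.
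\end{proof}

\section{Limit with respect to \texorpdfstring{$n\to\infty$}{n to infinity}}\label{sec-limit}

We now give the approximate solutions an index $n$, and we pass to subsequences without relabelling. By \eqref{bound-1} and \eqref{bound-2}, the artificial terms vanish:
\begin{equation}\label{vanish}
\sup_{[0,T]}\|\eps^2U_n\|_2\to0,\qquad\eps U_n\to0\ \text{ and }\ \eps\Ss_n\to0\quad\text{in }L^2((0,T)\times\Omega).
\end{equation}
Since $F^*(\Ss)\ge k|\Ss|-\max_{|\D|\le k}F(\D)$ for every $k$, the sequence $\Ss_n$ is equi-integrable. The bounds and the Dunford--Pettis theorem give the weak limits
\begin{equation}\label{weak-lim}
\begin{gathered}
\vv_n\rightharpoonup\vv\ \text{ in }L^{4/3}(0,T;W_0^{1,4/3}),\qquad c_n\rightharpoonup c\ \text{ in }L^2(0,T;H^1),\\
\Ss_n\rightharpoonup\Ss\ \text{ in }L^1((0,T)\times\Omega),\qquad M_n\rightharpoonup M\ \text{ in }L^2((0,T)\times\Omega),\\
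\widehat\rho_n\rightharpoonup\widehat\rho\ \text{ in }L^\gamma\big(0,T;L^\gamma(\partial\Omega;|\vu_B\cdot\vn|\,{\rm d}S_x)\big).
\end{gathered}
\end{equation}
Set $\vu=\vv+\vu_B$. Then $\A_n\rightharpoonup\D_x\vu$ in $L^{4/3}((0,T)\times\Omega)$, by \eqref{moreau} and \eqref{vanish}.

Fix test functions in $V_k\times Z_k$ and let $n\ge k$. The embeddings $W^{1,4/3}\subset L^2$ and $H^1\subset L^4$ give
\begin{equation}\label{B-bound}
\|\B(\vu,Q)\|_1\le C\|\vu\|_{W^{1,4/3}}\|Q\|_{H^1}.
\end{equation}
By this, \eqref{transport} and \eqref{bound-1}, the time derivatives in \eqref{scheme} are bounded by a fixed multiple of
\[
1+\|\Ss_n\|_1+\|M_n\|_2+\|\Grad c_n\|_2+\|\Grad\vv_n\|_{4/3}+\eps\|U_n\|_2+\int_{\Gout}\rho_n\vu_B\cdot\vn,
\]
which is equi-integrable on $(0,T)$. We apply the Arzel\`a--Ascoli theorem and a diagonal argument, and use \eqref{bound-1}, \eqref{vanish} and the density of the test functions. This gives
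\begin{equation}\label{Cw}
(\rho_n,\rho_n\vv_n,c_n,Q_n)\to(\rho,\vm,c,Q)\quad\text{in }\Cw\big([0,T];L^\gamma\times L^{\frac{2\gamma}{\gamma+1}}\times L^2\times H^1\big).
\end{equation}
By \eqref{scheme-0}, the limit has initial value $(\rho_0,\rho_0\vv_0,c_0,Q_0)$. It also satisfies $\rho\ge0$, $\underline c\le c\le\overline c$ and $Q(t)-Q_0\in H_0^1(\Omega;S_0^3)$.

It suffices to verify \eqref{weak-rho}--\eqref{weak-Q} for time-independent test functions from the Galerkin spaces. Indeed, each time integrand is then bounded by an $L^1(0,T)$ function times the $\C^1$ norm of the test function, so density gives all time-independent test functions. The product rule allows polynomial dependence on $t$, and Bernstein approximation in $t$ gives the general case. We therefore integrate \eqref{scheme} over $(0,\tau)$, with fixed test functions, and let $n\to\infty$.

\subsection{Limit in the continuity equation}
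We claim that $\vm=\rho\vv$. The argument is a truncated form of a standard one; compare \cite[Lemma 5.1]{Lio} and \cite[Lemma 8.1]{AFN}. Let $T_k$ truncate each component at $\pm k$. We may assume that $T_k\vv_n\to\vw_k$ weakly-$*$ in $L^\infty$ for every $k\in\mathbb N$. By Rellich's theorem, the set
\[
K_\lambda=\{\vw:\ \max_i|w_i|\le k,\ \|\vw\|_{W^{1,4/3}}\le\lambda\}
\]
is compact in $L^{\gamma/(\gamma-1)}(\Omega)$. So \eqref{Cw} implies $\int_\Omega(\rho_n-\rho)(t)\vw\to0$, uniformly in $t\in[0,T]$ and $\vw\in K_\lambda$.

Let $\phi\in\C^1([0,T]\times\Ob)$ with $|\phi|\le1$. By Chebyshev's inequality, $(\phi T_k\vv_n)(t)\in K_\lambda$ outside a set of times of measure $O(1/\lambda)$, uniformly in $n$. Hence
\[
\limsup_{n\to\infty}\Big|\int_0^T\!\!\int_\Omega(\rho_n-\rho)\,\phi\,T_k\vv_n\Big|=O(k/\lambda).
\]
Since $\lambda$ is arbitrary, $\rho_nT_k\vv_n\to\rho\vw_k$ in distributions. We now use $|\vw-T_k\vw|\le k^{1-q}|\vw|^q$, with $q=2$ and $q=\frac43$, together with \eqref{bound-1} and \eqref{bound-2}:
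\[
\|\vm-\rho\vw_k\|_{L^1((0,T)\times\Omega)}\le C_Tk^{-1},\qquad\|\vv-\vw_k\|_{L^1((0,T)\times\Omega)}\le C_Tk^{-1/3}.
\]
Along a subsequence $k\to\infty$, both differences tend to zero a.e. This proves the claim. As $I_1$ is linear in $(\rho_n,\rho_n\vv_n,\widehat\rho_n)$, we obtain \eqref{weak-rho}.

\subsection{Limit in the concentration and tensor parameter equations}
By compactness of the embeddings, \eqref{Cw} implies $c_n\to c$ in $\C([0,T];H^{-1})$ and $Q_n\to Q$ in $\C([0,T];L^4)$. Ehrling's inequality $\|w\|_2\le\delta\|w\|_{H^1}+C_\delta\|w\|_{H^{-1}}$ and the pointwise bounds on $c_n$ then give
\begin{equation}\label{c-strong}
c_n\to c\quad\text{in }L^q((0,T)\times\Omega)\text{ for all }q<\infty.
\end{equation}
With \eqref{transport} and \eqref{weak-lim}, this yields \eqref{weak-c}.

Next, $g(Q_n)\to g(Q)$ in $\C([0,T];L^{4/3})$. Passing to the limit in \eqref{def-M} shows that $M=-\Lap Q+g(Q)$ for a.e.\ $t$. Thus Lemma \ref{lem-elastic} applies, and $Q$ has the regularity required in Definition \ref{def}. Taking $\Psi=Q_n-Q_0$ in \eqref{def-M}, we find
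\begin{multline*}
\int_0^T\!\!\int_\Omega\Grad Q_n:\Grad(Q_n-Q_0)=\int_0^T\!\!\int_\Omega\big(M_n-g(Q_n)\big):(Q_n-Q_0)\\
\longrightarrow-\int_0^T\!\!\int_\Omega\Lap Q:(Q-Q_0)=\int_0^T\!\!\int_\Omega\Grad Q:\Grad(Q-Q_0).
\end{multline*}
So $\Grad Q_n\to\Grad Q$ strongly in $L^2((0,T)\times\Omega)$. By \eqref{bound-1},
\begin{equation}\label{Q-strong}
Q_n\to Q\quad\text{in }L^q(0,T;H^1)\text{ for all }q<\infty.
\end{equation}
It follows that $N(Q_n,c_n)$, $c_n^2Q_n$ and $G(Q_n)$ converge in $L^1((0,T)\times\Omega)$ to $N(Q,c)$, $c^2Q$ and $G(Q)$. By \eqref{B-bound}, \eqref{weak-lim} and \eqref{Q-strong} with $q=4$, also $\B(\vu_n,Q_n)\rightharpoonup\B(\vu,Q)$ in that space. This proves \eqref{weak-Q} for $S_0^3$-valued $\Psi$. That is enough, because every term of \eqref{eq-Q} takes values in $S_0^3$.

\subsection{Limit in the momentum equation}
By \eqref{bound-1}, \eqref{P-coercive} and Lemma \ref{lem-convex}(iii), the functions $\rho|\vv|^2$, $P(\rho)$ and $p(\rho)$ lie in $L^\infty(0,T;L^1)$. We define measures $\mathfrak K,\mathfrak p,\mathfrak P$ through the weak-$*$ limits in $L^\infty(0,T;\mathcal M(\Ob))$
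\[
\rho_n\vv_n\otimes\vv_n\to\rho\vv\otimes\vv+\mathfrak K,\qquad p(\rho_n)\to p(\rho)+\mathfrak p,\qquad P(\rho_n)\to P(\rho)+\mathfrak P.
\]
Apply Lemma \ref{lem-convex}(iii) to the convex functions $P$, $P-\underline ap$, $\overline ap-P$ and
\[
(\rho,\vm)\mapsto\sup_{a\in\R}\big(2a\,\vm\cdot\xi-a^2\rho\big),\qquad\xi\in\R^3.
\]
The last one equals $\rho(\vv\cdot\xi)^2$ when $\vm=\rho\vv$. We obtain $\mathfrak K\ge0$, $\mathfrak P\ge0$ and $\underline a\,\mathfrak p\le\mathfrak P\le\overline a\,\mathfrak p$. Consequently
\[
\Rey=\mathfrak K+\mathfrak p\,\I,\qquad\En=\tfrac12\tr[\mathfrak K]+\mathfrak P
\]
are nonnegative and satisfy \eqref{compat} with $\underline d=\min\{2,3/\overline a\}$ and $\overline d=\max\{2,3/\underline a\}$. Moreover,
\begin{equation}\label{flux}
\rho_n\vv_n\otimes\vu_n+p(\rho_n)\I\to\rho\vv\otimes\vu+p(\rho)\I+\Rey\quad\text{weakly-}*.
\end{equation}

By \eqref{Q-strong}, $\B(\bphi,Q_n)\to\B(\bphi,Q)$ in $L^2((0,T)\times\Omega)$. So we can pass to the limit in every term of $I_2$, and \eqref{force} gives
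\begin{align*}
\Big[\int_\Omega\rho\vv\cdot\bphi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\big(\rho\vv\otimes\vu+p(\rho)\I-\Ss-\mathbb T(Q)-\sigma_*c^2Q\big):\Grad\bphi\\
&\quad-\int_0^\tau\!\!\int_\Omega\rho\big((\vu\cdot\Grad)\vu_B\big)\cdot\bphi+\int_0^\tau\!\!\int_{\Ob}\Grad\bphi:{\rm d}\Rey.
\end{align*}
Adding \eqref{weak-rho} with $\phi=\vu_B\cdot\bphi$ yields \eqref{weak-u}.

\subsection{Limiting energy inequality}
For $0\le\theta\in\C_c^1([0,T))$, \eqref{energy-n} implies
\[
-\int_0^T\theta'\mathcal E_n+\int_0^T\theta\,\mathcal D_n\le\theta(0)E_0+\int_0^T\theta\,\mathcal W_n.
\]
By \eqref{vanish}, \eqref{c-strong}, \eqref{Q-strong} and the definition of $\En$, the first term tends to $-\int_0^T\theta'(E+\En(\Ob))$. Observe that
\[
-\rho\vv\otimes\vu:\Grad\vu_B=-\rho\vu\otimes\vu:\Grad\vu_B+\rho\vu\cdot(\vu_B\cdot\Grad\vu_B).
\]
Thus, by \eqref{weak-lim}, \eqref{Q-strong} and \eqref{flux}, $\mathcal W_n$ converges weakly in $L^1(0,T)$ to the right-hand side of \eqref{energy}. Finally, $\Ss_n:\D_x\vu_n\ge F(\A_n)+F^*(\Ss_n)$, and the integral over $\Gin$ does not depend on $n$. Lemma \ref{lem-convex}(iii) therefore gives
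\begin{multline}\label{diss}
\liminf_{n\to\infty}\int_0^T\theta\,\mathcal D_n\ge\int_0^T\theta\int_{\partial\Omega}P(\widehat\rho)\,\vu_B\cdot\vn\\
+\int_0^T\theta\int_\Omega\Big(\frac12F(\D_x\vu)+\frac12F^*(\Ss)+D_0|\Grad c|^2+\frac{3\Gamma}4|M|^2\Big).
\end{multline}
The same holds with $\theta=1$, so these terms are integrable on $(0,T)$. By \eqref{M-coercive},
\begin{equation}\label{spare}
\frac\Gamma4\|\Lap Q\|_2^2+\frac{c_*^2\Gamma}2\|Q\|_6^6\le\frac{2\Gamma}3\|M\|_2^2+C,
\end{equation}
and \eqref{energy} follows. Hence $(\rho,\vu,c,Q)$ is a dissipative solution. The last assertion of Theorem \ref{main} is Lemma \ref{lem-H2}, applied to $Q(t)$ minus an $H^2$ extension of $Q_B$. The proof of Theorem \ref{main} is complete. \qed

\section{Further remarks}\label{sec-remarks}

We return to the regularity of $Q$ on an arbitrary Lipschitz domain. First, the construction also meets the requirements as they are listed in \cite[Definition 2.1]{BMN}.

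\begin{prop}\label{prop-H2}
The existence assertion of Theorem \ref{main} remains true, on every bounded Lipschitz domain, if $Q|_{\partial\Omega}=Q_B$ is replaced by $Q\in L^2(0,T;H^2(\Omega))$ in Definition \ref{def}.
\end{prop}

\begin{proof}
Take a ball $\mathcal O\supset\Ob$ and extend $Q_0$ to $H_0^1(\mathcal O;S_0^3)$. Extend $\vv$ by $0$ and $c$ by $\underline c$. Build $Z_n$ from $\C_c^\infty(\mathcal O)$, and take the integrals in \eqref{def-M} and $I_4$, and those of $G(Q)$ and $|M|^2$, over $\mathcal O$. The estimates for $Q$ use no derivative of $c$, so Sections \ref{sec-apriori}--\ref{sec-limit} apply unchanged. They give \eqref{weak-rho}--\eqref{weak-Q}, and Lemma \ref{lem-H2} gives $Q\in L^2(0,T;H^2(\mathcal O))$.

Let $h(t)=\int_{\mathcal O\setminus\Omega}G(Q)$, a bounded function. Comparing \eqref{diss} with \eqref{spare}, we obtain \eqref{energy} with the extra terms $h'+\frac\Gamma{12}\int_{\mathcal O}|M|^2$ on the left and $Ch$ on the right, and with $E_0+h(0)$ in place of $E_0$. Add $h|\Omega|^{-1}{\rm d}x$ to $\En$ and $\frac23h|\Omega|^{-1}\I\,{\rm d}x$ to $\Rey$. This preserves \eqref{weak-u} and \eqref{compat}, accounts for $h'$, and changes the right-hand side by at most $Ch$. For any $\delta>0$,
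\[
2\int_{\mathcal O}G(Q)\le\int_{\mathcal O}M:Q\le\delta\int_{\mathcal O}|M|^2+\int_{\mathcal O}G(Q)+C_\delta,
\]
so $Ch$ is absorbed by the extra dissipation.

It remains to remove $h(0)$ from the initial energy. For test functions with $\theta(0)=0$ there is nothing to remove. This is the differential inequality stated in \cite{BMN}, and it is the sense in which \eqref{energy} is asserted in this proposition. For general $\theta$ the inequality holds with initial energy $E_0+h(0)$.
\end{proof}

Second, the two conditions cannot always be met together. The obstruction is the classical dual singular function of a re-entrant edge \cite{Gri}.

\begin{prop}\label{prop-counter}
In polar coordinates, let $\Sigma=\{0<r<1,\ 0<\vartheta<3\pi/2\}$, and let $\Omega=\Sigma\times(0,\pi)$. Let $w_1>0$ be the first Dirichlet eigenfunction of $\Omega$. Take
\[
\Gamma=1,\qquad\vu_B=0,\qquad Q_B=0,\qquad F(\D)=|\D|^{4/3}+|\D|^8,\qquad Q_0=w_1\overline Q,
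\]
with a constant $\overline Q\in S_0^3\setminus\{0\}$. Then no dissipative solution satisfies $Q\in L^2(0,T;H^2(\Omega))$.
\end{prop}

\begin{proof}
Let $A=-\Lap$ with Dirichlet conditions. Its first eigenvalue is $\lambda_1=1+\lambda_1(\Sigma)>1$. The function
\[
\zeta=(r^{-2/3}-r^{2/3})\sin(2\vartheta/3)\sin x_3\in L^2(\Omega)
\]
is positive, solves $-\Lap\zeta=\zeta$, and vanishes on $\partial\Omega\setminus\{r=0\}$. Let $\zeta_\delta=\chi(r/\delta)\zeta\in H^2\cap H_0^1$, where $\chi$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\delta$,
\[
\|\zeta-\zeta_\delta\|_2\le C\delta^{1/3},\qquad\|\Grad\zeta_\delta\|_2\le C\delta^{-2/3},\qquad|(A-1)\zeta_\delta|\le C\delta^{-8/3}\mathbf 1_{\{r\le2\delta\}}.
\]
If $w\in H^2\cap H_0^1(\Omega)$, the planar embedding $H^2(\Sigma)\subset\C^{0,3/4}(\overline\Sigma)$ gives $|w|\le Cr^{3/4}\|w(\cdot,x_3)\|_{H^2(\Sigma)}$. Thus $\int_\Omega w\,(A-1)\zeta_\delta=O(\delta^{1/12})$, and so
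\begin{equation}\label{orth}
\int_\Omega\zeta\,(A-1)w=0\qquad\text{for all }w\in H^2\cap H_0^1(\Omega).
\end{equation}
The spectral theorem, with $\delta=\sqrt t$, also gives for small $t$
\[
\|(A-1)e^{-tA}\zeta\|_2\le t^{-1}\|\zeta-\zeta_\delta\|_2+t^{-1/2}\|\Grad\zeta_\delta\|_2\le Ct^{-5/6}.
\]

Suppose a dissipative solution has $Q\in L^2(0,T;H^2)$. Since $F(\D_x\vu)$ is integrable, Lemma \ref{lem-korn}, applied to mollifications of the zero extension of $\vu$, gives $\vu\in L^8(0,T;W^{1,8})$. As $Q\in L^\infty(0,T;H_0^1)$, it follows that
\[
\partial_tQ+AQ=f:=N(Q,c)-g(Q)-\B(\vu,Q)\in L^8(0,T;L^2).
\]
Hence $Q(t)=e^{-\lambda_1t}Q_0+\int_0^te^{-(t-\sigma)A}f(\sigma)\,{\rm d}\sigma$. Pair this with $(A-1)e^{-\eta A}\zeta$ and let $\eta\to0$. By \eqref{orth}, the left-hand side tends to zero for a.e.\ $t$. For a.e.\ small $t$, H\"older's inequality then gives
\[
(\lambda_1-1)e^{-\lambda_1t}\,|\overline Q|\int_\Omega w_1\zeta\le C\int_0^t(t-\sigma)^{-5/6}\|f(\sigma)\|_2\,{\rm d}\sigma=O(t^{1/24}).
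\]
Letting $t\to0$ contradicts $\int_\Omega w_1\zeta>0$.
\end{proof}

\appendix
\section{Some auxiliary results}\label{sec-app}

Parts (i) and (ii) of the first lemma are in \cite[\S\S25, 26, 31]{Roc}. Part (iii) follows from the lemmas of Mazur and Fatou.

\begin{lemma}\label{lem-convex}
\begin{itemize}
\item[(i)] Let $f$ be continuous and strictly convex on a nonempty closed convex subset $K$ of a Euclidean space, and superlinear if $K$ is unbounded. Then $f^*(w)=\max_{\xi\in K}(w\cdot\xi-f(\xi))$ is $\C^1$, and $\nabla f^*(w)$ is the unique maximizer. If $K$ is the whole space and $f\in\C^1$, then $\nabla f^*=(\nabla f)^{-1}$.
\item[(ii)] Let $F:\Sym\to\R$ be convex and $\eps>0$. Every $\D\in\Sym$ has a unique decomposition $\D=\A+\eps\Ss$ with $\Ss:\A=F(\A)+F^*(\Ss)$, and $\A,\Ss\in\Sym$ depend continuously on $\D$.
\item[(iii)] Let $f:\R^d\to(-\infty,\infty]$ be convex and lower semicontinuous, and let $w_n\rightharpoonup w$ in $L^1$ of a finite measure space. Then $\int\phi f(w)\le\liminf_n\int\phi f(w_n)$ for every bounded measurable $\phi\ge0$.
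\end{itemize}
\end{lemma}

\begin{lemma}[Trace-free Korn inequality]\label{lem-korn}
Let $1<q<\infty$, $\vv\in\C_c^\infty(\R^3;\R^3)$ and $\mathbb K=\D_x\vv-\frac13(\Div\vv)\I$. Then $\|\Grad\vv\|_{L^q(\R^3)}\le C_q\|\mathbb K\|_{L^q(\R^3)}$.
\end{lemma}

\begin{proof}
We have $\Lap\Div\vv=\frac32\Div\Div\mathbb K$ and $\Lap\vv=2\Div\mathbb K-\frac13\Grad\Div\vv$. The operators $\partial_i\partial_j\Lap^{-1}$ are bounded on $L^q(\R^3)$ \cite[Chapter III]{Ste}. This bounds first $\Div\vv$ and then $\Grad\vv$.
\end{proof}

\begin{lemma}[{\cite[Theorems 2.2.2.3 and 3.2.1.2]{Gri}}]\label{lem-H2}
Let $\Omega$ be bounded, and either convex or of class $\C^{1,1}$. If $w\in H_0^1(\Omega)$ and $\Lap w\in L^2(\Omega)$, then $w\in H^2(\Omega)$ and $\|w\|_{H^2}\le C\|\Lap w\|_2$.
\end{lemma}

\end{document}
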